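\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eq}{/\!\!/}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\reg}{\mathrm{reg}}

\title{Integral $K$-homology for 3-orbifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, over the integers, the equivariant $K$-homology of every proper, smooth, effective action of a discrete group on a 3-manifold. This gives closed formulas for the $K$-theory of the reduced $C^*$-algebra of every Kleinian group and every 3-dimensional crystallographic group. The answer is the homology of the extended quotient, apart from 2-primary torsion in $K_0$, which we read off from the singular set. We evaluate the third differential of the Atiyah-Hirzebruch spectral sequence, which can be non-zero, and solve the extension problem, which can create elements of order four. The method also gives the torsion for complex orbifold surfaces, such as Hilbert and Picard modular surfaces.
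\end{abstract}

\maketitle

\section{Introduction}

When a discrete group $\Gamma$ satisfies the Baum-Connes Conjecture, the groups $K_*(C^*_r\Gamma)$ are the equivariant $K$-homology groups of the classifying space $\underline{E}\Gamma$ for proper actions. Up to torsion these are well understood. For a proper $\Gamma$-complex $X$, the Chern characters of Baum and Connes~\cite{BC} and L\"uck~\cite{L02} identify $K^\Gamma_*(X)\otimes\C$ with the complex homology of the \emph{extended quotient}
\[
X\eq\Gamma=\{(g,x)\in\Gamma\times X : gx=x\}/\Gamma=\coprod_{(g)}X^g/Z_\Gamma(g).
\]
For groups with a cocompact 3-manifold model for $\underline{E}\Gamma$, Lafont, Ortiz and S\'anchez-Garc\'ia~\cite{LOS} gave an algorithm for the ranks.

Over the integers, the cocompact planar groups were treated by L\"uck and Stamm~\cite{LS}. In dimension three, groups with torsion have been handled one family at a time: an extension of the Heisenberg group by L\"uck~\cite{L05}; the Bianchi groups by Rahm~\cite{Rahm}, who found 2-torsion; and the cocompact hyperbolic reflection groups by Lafont, Ortiz, Rahm and S\'anchez-Garc\'ia~\cite{LORS}, who found none. For the 230 space groups, Shiozaki, Sato and Gomi~\cite{SSG} tabulated a spectral sequence on the dual torus, which gives the $K$-groups up to extension.

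A general 3-orbifold presents three difficulties: the torsion in the Bredon homology, the differential $d^3$ of the Atiyah-Hirzebruch spectral sequence, and an extension problem. Only the first arises in \cite{Rahm} and \cite{LORS}. Our goal is to resolve all three, with no assumption of orientability, compactness or finite generation.

\begin{mainthm}
Let a countable discrete group $\Gamma$ act properly, smoothly and effectively on a connected $3$-manifold $M$, with orbit space $Q$. Then
\begin{align*}
K_0^\Gamma(M)&\cong H_0(M\eq\Gamma)\oplus \big(H_2(M\eq\Gamma)/\mathrm{torsion}\big)\oplus T,\\
K_1^\Gamma(M)&\cong H_1(M\eq\Gamma)\oplus H_3(M\eq\Gamma),
\end{align*}
where $T$ is given as follows, in terms of the graph $\Sigma\subset Q$ and the number $c$ defined below.
\begin{enumerate}
\item If $Q$ is a closed orientable manifold, then $T=0$ for $c=0$, and $T=(\Z/2)^{c-1}$ for $c>0$.
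\item If $Q$ is a closed non-orientable manifold, and every loop in $\Sigma$ preserves orientation, then $T=\Z/2$ for $c=0$, and $T=\Z/4\oplus(\Z/2)^{c-1}$ for $c>0$.
\item In all other cases, $T=(\Z/2)^c$.
\end{enumerate}
\end{mainthm}

Here $\Sigma$ is the set of points whose local group, viewed as a subgroup of $O(3)$, contains a half-turn (a rotation of order two). A component of $\Sigma$ is \emph{essential} if it is compact, all its local groups lie in $SO(3)$, and at least one of them contains $C_2\times C_2$. The number of essential components is $c$. Powers of groups denote direct sums, and may be infinite when $Q$ is not compact. We take $M$ without boundary; otherwise one passes to the interior.

The theorem computes $K_*(C^*_r\Gamma)$ whenever $M$ is a model for $\underline{E}\Gamma$ and the Baum-Connes Conjecture holds. This includes every discrete group of isometries of $\Hy^3$, $\R^3$ or $\Hy^2\times\R$, and the geometrizable 3-orbifold groups of \cite{LOS}. For all these groups, the torsion of $K_0$ is killed by $4$, whatever the orders of the finite subgroups.

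In case (1), the differential $d^3$ turns out to hit the Euler class. Torsion in $K_0$ of a rational group algebra was exhibited by Kropholler and Moselle~\cite{KM}, and Leary~\cite{Leary} studied Euler classes of order at most two. We obtain the following sharp statement.

\begin{cor}\label{cor:euler}
Let $\Gamma<PSL_2(\C)$ be a cocompact lattice. The kernel of $K_0(\C\Gamma)\to K_0(C^*_r\Gamma)$ is generated by the class of the trivial module $\C$. It has order two if $\Gamma$ contains $C_2\times C_2$, and is zero otherwise.
\end{cor}

The paper is organized as follows. Section~\ref{sec:background} collects the standard facts we use. In Section~\ref{sec:bredon}, we construct an integral chain map from the extended quotient to the Bredon chain complex. It may be viewed as a canonical form of the representation ring splitting of \cite{Rahm} and \cite{LORS}. In Section~\ref{sec:H0}, we find the torsion of the Bredon homology in degree zero. In Section~\ref{sec:d3}, we use the Riemann-Roch theorem to evaluate the differential and the extension, which completes the proof. In Section~\ref{sec:further}, we apply the same ideas to complex orbifold surfaces. For Hilbert modular groups of real quadratic fields, this describes the torsion left undetermined by S\'anchez Salda\~na and Vel\'asquez~\cite{SV}. Section~\ref{sec:geom} gives explicit formulas for Kleinian groups, and examples, including one with torsion subgroup $\Z/4$.

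\section{Background Material}\label{sec:background}

\subsection{Equivariant $K$-homology}
We refer to \cite{MV} for general facts. For a proper $\Gamma$-CW-complex $X$, the group $K^\Gamma_*(X)$ is the direct limit of $KK_*^\Gamma(C_0(X'),\C)$ over the cocompact invariant subcomplexes $X'$. This is a homology theory, and $K^\Gamma_*(\Gamma\times_G X)=K^G_*(X)$ for finite subgroups $G$. The assembly map $K^\Gamma_*(\underline{E}\Gamma)\to K_*(C^*_r\Gamma)$ is bijective for groups with the Haagerup property~\cite{HK}. These include the discrete groups of isometries of products of Euclidean spaces and real or complex hyperbolic spaces~\cite{CCJJV}. Such a product is $\mathrm{CAT}(0)$, hence a model for $\underline{E}\Gamma$.

If $X$ is cocompact, an equivariant vector bundle $E$ on $X$ gives the index pairing $\langle\,\cdot\,,E\rangle\colon K_0^\Gamma(X)\to\Z$, which is natural in $X$. On a representation $\rho$ of a stabilizer $\Gamma_x$, its value is $\dim(\rho\otimes E_x)^{\Gamma_x}$. On the Dolbeault class of a compact Riemann surface $S\subset X$, on which a finite subgroup $G$ acts holomorphically, its value is $\dim H^0(S,E)^G-\dim H^1(S,E)^G$.

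We also need the following well-known consequence of Bott periodicity (compare Karoubi~\cite{Kar}).

\begin{lemma}\label{lem:free}
For a finite subgroup $G<O(3)$, the groups $K^G_*(D^3,S^2)$ are free abelian.
\end{lemma}

\begin{proof}
By \cite[\S5]{Kas80}, the algebra $C_0(\R^3)$ is $KK^G$-equivalent to the graded complex Clifford algebra $Cl(\R^3)$. So these groups are $KK_*(Cl(\R^3)\rtimes G,\C)$. A finite-dimensional graded $C^*$-algebra is a sum of algebras, each graded Morita equivalent to $\C$ or to $Cl(\R)$. Each summand contributes one copy of $\Z$.
\end{proof}

\subsection{Structure of the orbit space}\label{sec:orbit}
Let $\Gamma$ and $M$ be as in the Main Theorem. Fix an invariant Riemannian metric, and an equivariant triangulation~\cite{Ill}. After subdivision, the stabilizer of each simplex fixes it pointwise, and $Q$ is a simplicial complex. Each stabilizer $\Gamma_x$ acts faithfully on $T_xM$. We write $G_v<O(3)$ for the resulting local group at $v\in Q$.

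A \emph{node} is a point whose local group fixes no non-zero vector. Nodes are isolated, and are vertices of the triangulation. A finite group $G<O(3)$ is \emph{essential} if it lies in $SO(3)$ and contains $C_2\times C_2$. These are the rotation groups of types $(2,2,2m)$, $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$. A node is essential if its local group is. The other finite rotation groups are cyclic, or dihedral of twice odd order.

The space $Q$ is a connected pseudomanifold, with boundary formed by the mirrors of reflections. The link of $v$ is $S^2/G_v$. It is a sphere if $G_v<SO(3)$, and has $H_2=0$ otherwise. There are three possibilities.
\begin{enumerate}[(A)]
\item $Q$ is non-compact, or has non-empty boundary. Then $H^3(Q;A)=0$ for every abelian group $A$, so $H_3(Q)=0$ and $H_2(Q)$ is free.
\item $Q$ is compact without boundary, and some $G_v$ is not contained in $SO(3)$. Then $Q$ is non-orientable, and is not a manifold.
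\item $Q$ is compact and every $G_v$ lies in $SO(3)$. Equivalently, $Q$ is a closed manifold.
\end{enumerate}
In case (B), and in the non-orientable case of (C), we have $H_3(Q)=0$ and $\Tors H_2(Q)=\Z/2$. The generator, denoted $t$, is the Bockstein of the mod~$2$ fundamental class. In the orientable case of (C), we have $H_3(Q)=\Z$, and $H_2(Q)$ is free.

\subsection{Bredon homology and the spectral sequence}
Let $R(G)$ be the complex representation ring of $G$. The Bredon chain complex of a proper $\Gamma$-complex $X$ is $\mathcal C_i(X)=\bigoplus_\sigma R(\Gamma_\sigma)$, summed over the orbits of $i$-simplices, with differential given by induction of representations. We denote its homology by $\cH_*(X)$, and abbreviate $\cH_*(M)$ to $\cH_*$. The letter $H$ is reserved for ordinary integral homology. Taking the dimension of the invariants commutes with induction, so it gives a map $\varepsilon\colon\cH_*(X)\to H_*(X/\Gamma)$.

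In dimension at most three, the equivariant Atiyah-Hirzebruch spectral sequence \cite{MV} has a single differential $d^3\colon\cH_3(X)\to\cH_0(X)$. It reduces to natural exact sequences, valid also for pairs:
\begin{gather}
\cH_3(X)\xrightarrow{\ d^3\ }\cH_0(X)\longrightarrow K_0^\Gamma(X)\longrightarrow\cH_2(X)\longrightarrow0,\label{eq:K0}\\
0\longrightarrow\cH_1(X)\longrightarrow K_1^\Gamma(X)\longrightarrow\ker d^3\longrightarrow0.\label{eq:K1}
\end{gather}

\section{Analyzing the Bredon chain complex}\label{sec:bredon}

\subsection{A chain map from the extended quotient}
Let $G<O(3)$ be finite, and let $g\in G$ fix a non-zero vector. Let $P<G$ be the pointwise stabilizer of the fixed subspace of $g$. We define a representation $\theta_g$ of $P$ as follows.
\begin{itemize}
\item If $g=1$, then $P$ is trivial, and $\theta_g=1$.
\item If $g$ is a reflection, then $P=\langle g\rangle$, and $\theta_g=\det$.
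\item If $g$ is a half-turn and $P$ contains a reflection, then $\theta_g=\det$.
\item If $g$ is any other rotation, let $C$ be the cyclic group of rotations in $P$, of order $n$. Orient the plane normal to the axis, let $\chi\colon C\to U(1)$ be the resulting character, and write $\chi(g)=e^{2\pi ik/n}$. Then $\theta_g=\Ind_C^P\chi^k$.
\end{itemize}
Reversing the orientation replaces $(\chi,k)$ by $(\chi^{-1},-k)$, so $\theta_g$ involves no choice. Let $F(G)$ be the free abelian group on the conjugacy classes of elements fixing a non-zero vector, and define
\[
\psi_G\colon F(G)\to R(G),\qquad \psi_G(g)=\Ind_P^G\theta_g .
\]
We write $D(G)$ for the cokernel of $\psi_G$.

\begin{lemma}\label{lem:psi}
If $G$ fixes a non-zero vector, then $\psi_G$ is bijective. In general, $\psi_G$ is injective, with image $\sum_{a\in S^2}\Ind_{G_a}^GR(G_a)$.
\end{lemma}

\begin{proof}
Suppose $G$ fixes a non-zero vector. If $G$ is cyclic, then the $\psi_G(g)$ are the regular representation and the non-trivial characters, and these form a basis. Otherwise $G$ is dihedral of order $2n$, generated by reflections $r,s$. The classes of rotations of order greater than two go bijectively to the 2-dimensional irreducible representations, and we compute modulo the latter. For $n$ odd, the remaining classes $1,r$ go to $1+\det$ and $\det$. For $n$ even, there are two further characters $\alpha,\beta$. The classes of $1$, $r$, $s$ and the half-turn go to
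\[
1+\det+\alpha+\beta,\qquad \det+\alpha,\qquad \det+\beta,\qquad \det .
\]
In both cases we obtain a basis.

For general $G$ and $g\in G_a$, we have $P<G_a$, so $\psi_G(g)=\Ind_{G_a}^G\psi_{G_a}(g)$. This identifies the image. Its complex span is the space of class functions supported on $\bigcup_aG_a$. The dimension of that space is the rank of $F(G)$, so $\psi_G$ is injective.
\end{proof}

Let $X\subset M$ be an invariant subcomplex. The cells of $X\eq\Gamma$ above the orbit of a simplex $\sigma$ correspond to the conjugacy classes of $\Gamma_\sigma$. Let $Y_X\subset X\eq\Gamma$ consist of the points $(g,x)$ such that $g$ fixes a non-zero vector of $T_xM$. Its complement consists of isolated points above the nodes, and its cellular chain complex is $\bigoplus_\sigma F(\Gamma_\sigma)$. Put $Y=Y_M$. This space is the disjoint union of $Q$, of surfaces coming from reflections, and of 1-manifolds coming from rotations.

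\begin{thm}\label{thm:compare}
For $i\geq1$, we have $\cH_i(X)\cong H_i(X\eq\Gamma)$. In degree zero there is an exact sequence
\[
0\longrightarrow H_0(Y_X)\longrightarrow\cH_0(X)\xrightarrow{\ q\ }\bigoplus_{v}D(G_v)\longrightarrow0,
\]
where $v$ runs over the nodes in $X/\Gamma$. On the summand $H_*(X/\Gamma)$ of $H_*(Y_X)$, the map $\varepsilon$ is the identity.
\end{thm}

\begin{proof}
The exponential map is equivariant, so the group $P$ attached to $g\in\Gamma_x$ is the pointwise stabilizer in $\Gamma$ of the component of $M^g$ through $x$. Thus $P$, its normal representation, and $\theta_g$ are constant along that component. By transitivity of induction, the maps $\psi_{\Gamma_\sigma}$ form a chain map $C_*(Y_X)\to\mathcal C_*(X)$. By Lemma~\ref{lem:psi}, it is injective, and its cokernel is $\bigoplus_vD(G_v)$, concentrated in degree zero. Now take the long exact sequence. The last assertion holds because $\psi_G(1)$ is the regular representation.
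\end{proof}

\subsection{Local analysis at a node}

\begin{lemma}\label{lem:sphere}
Let $G<O(3)$ be finite.
\begin{enumerate}[(i)]
\item If $G$ is not contained in $SO(3)$, then $K_0^G(S^2)=\cH_0(S^2)$.
\item If $G<SO(3)$, orient $S^2$ and view it as a Riemann surface. Then $K_1^G(S^2)=0$ and $K_0^G(S^2)=\cH_0(S^2)\oplus\Z[\bar\partial]$. The Dolbeault class $[\bar\partial]$ maps to the fundamental class in $H_2(S^2/G)$, and to $1$ in $R(G)=K_0^G(D^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:compare} to $S^2\subset\R^3$. The space $S^2\eq G$ is the disjoint union of $S^2/G$ and a complex of dimension at most one, which in case (ii) is a finite set. So $\cH_2(S^2)=H_2(S^2/G)$, and in case (ii) also $\cH_1(S^2)=0$. On a small disc where the action is free, $[\bar\partial]$ restricts to the Bott generator. Hence it maps to the fundamental class. Its index is the trivial representation, on the constant functions. The claims follow from \eqref{eq:K0} and \eqref{eq:K1}.
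\end{proof}

For $G<SO(3)$, let $h$ run over the cone points of $S^2/G$, with cyclic stabilizers $C_h$. The alternating sum of the chain groups of $S^2$ equals that of its homology groups, which is twice the trivial representation. As $\chi(S^2/G)=2$, this reads
\begin{equation}\label{eq:hopf}
2(\reg-1)=\sum_h\big(\reg-\Ind_{C_h}^G1\big)\qquad\text{in }R(G),
\end{equation}
where $\reg$ is the regular representation.

\begin{lemma}\label{lem:D}
If $G$ is essential, then $D(G)=\Z/2$, generated by the trivial representation. Otherwise $D(G)$ is free abelian.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:psi}, the group $D(G)$ is the cokernel of $\cH_0(S^2)\to R(G)$. Consider the exact sequence
\[
K_0^G(S^2)\longrightarrow R(G)\longrightarrow K_0^G(D^3,S^2),
\]
whose last term is free by Lemma~\ref{lem:free}. If $G$ is not contained in $SO(3)$, then Lemma~\ref{lem:sphere}(i) embeds $D(G)$ in that term.

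Let $G<SO(3)$. Every element fixes a non-zero vector, so $D(G)$ is finite, and the second arrow above is zero. By Lemma~\ref{lem:sphere}(ii), the trivial representation generates $D(G)$. By \eqref{eq:hopf}, it has order at most two. If $G$ is essential, then its Sylow 2-subgroups are not cyclic, so every $G_a$ has even index. The image of $\psi_G$ then consists of elements of even dimension, and $D(G)=\Z/2$. If $G$ is cyclic, then $D(G)=0$. If $G$ is dihedral of order $2n$ with $n$ odd, then $\Ind_{C_2}^G1-1$ is a sum of representations induced from $C_n$, and again $D(G)=0$.
\end{proof}

\section{Torsion in $\cH_0$}\label{sec:H0}

Each essential node is a potential source of 2-torsion. To see which combinations of nodes produce torsion, we follow the rotation axes.

Let $Y^1\subset Y$ be the set of points $(g,x)$ where $g$ is a non-trivial rotation at $x$. Near such a point, $Y^1$ is the quotient of the axis by the centralizer of $g$ in $\Gamma_x$. So $Y^1$ is a 1-manifold, and $(g,x)$ is an endpoint exactly when an element of this centralizer reverses the axis. Let $Y'\subset Y^1$ be the union of the components where $g$ is a half-turn. The projection $Y'\to\Sigma$ is a closed, finite-to-one surjection.

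\begin{lemma}\label{lem:axes}
\leavevmode
\begin{enumerate}[(i)]
\item Above an essential node, the endpoints of $Y^1$ are exactly the points of $Y'$.
\item If $G_v<SO(3)$ is not essential, then no endpoint of $Y^1$, and at most one point of $Y'$, lies above $v$.
\item If a component of $Y'$ has an endpoint above an essential node, then $\Gamma_x<SO(3)$ for each of its interior points $(g,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A rotation which reverses the axis of $g$ is a half-turn, and conjugates $g$ to $g^{-1}$. So for rotation groups, the endpoints correspond to involutions lying in a subgroup $C_2\times C_2$. An essential group has non-cyclic dihedral Sylow 2-subgroups, so all its involutions are of this kind. The other rotation groups contain no $C_2\times C_2$, and have at most one class of involutions. This proves (i) and (ii).

In (iii), the pointwise stabilizer $P$ of the axis is a cyclic group of rotations, since this is so at the essential node. At an interior point $(g,x)$, the centralizer of $g$ in $\Gamma_x$ does not reverse the axis, so it equals $P$. Take a Sylow 2-subgroup of $\Gamma_x$ containing $g$. Its center lies in $P$, and therefore contains $g$, the only involution of $P$. So the whole Sylow subgroup lies in $P$. The determinant is then trivial on a Sylow 2-subgroup, hence on $\Gamma_x$.
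\end{proof}

We regard the free abelian group $H_0(Y)$ as a subgroup of $\cH_0$. Let $p\in H_0(Y)$ be the class of the component $Q$. It is represented by the regular representation of any local group. For $v\in Q$, let $[1_v]\in\cH_0$ be the class of the trivial representation of $G_v$, and put
\[
u_v=p-[1_v].
\]
This class is constant along a singular edge $e$ whose local group is a cyclic rotation group $C_n$. We denote its value by $u_e$, and also by $u_h$ when $h$ is an end of $e$. It is the sum of the non-trivial characters of $C_n$. By the definition of $\theta_g$, this means that
\begin{equation}\label{eq:ue}
u_e=\sum_{\tilde e}\ (\text{the component of $Y^1$ containing }\tilde e)\ \in H_0(Y),
\end{equation}
where $\tilde e$ runs over the $n-1$ lifts of $e$ to $Y^1$. If $G_v<SO(3)$, then \eqref{eq:hopf} gives
\begin{equation}\label{eq:2u}
2u_v=\sum_{h\text{ at }v}u_h,
\end{equation}
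the sum being over the ends of singular edges at $v$.

\begin{thm}\label{thm:H0}
We have $\cH_0\cong H_0(M\eq\Gamma)\oplus(\Z/2)^c$. The map $q$ is injective on $\Tors\cH_0$. This subgroup has a basis $\{\tau_j\}$ indexed by the essential components $\Sigma_j$, where $q(\tau_j)$ is non-zero exactly at the essential nodes of $\Sigma_j$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:compare} and Lemma~\ref{lem:D}, the elements $z\in\cH_0$ with $q(z)$ of finite order are those of the form
\begin{equation}\label{eq:z}
z=y+\sum_{v\in S}u_v,\qquad y\in H_0(Y),\quad S\text{ a finite set of essential nodes}.
\end{equation}
By \eqref{eq:2u}, the element $2z$ lies in the free group $H_0(Y)$. So $z$ has finite order exactly when $2z=0$. Given $S$, there is at most one such $z$, and there is one precisely when $\sum_{v\in S}2u_v$ is divisible by two in $H_0(Y)$.

By \eqref{eq:ue} and \eqref{eq:2u}, the coefficient of a component of $Y^1$ in this sum counts its interior points above $S$ twice, and its endpoints above $S$ once. In view of Lemma~\ref{lem:axes}(i), the condition on $S$ is therefore:
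\begin{itemize}
\item[$(*)$] every component of $Y'$ with an endpoint above $S$ is a compact interval with both endpoints above $S$.
\end{itemize}

If $\Sigma_j$ is an essential component, then its preimage in $Y'$ is a compact 1-manifold. By Lemma~\ref{lem:axes}(ii), all its endpoints lie above essential nodes. So the set of essential nodes of $\Sigma_j$ satisfies $(*)$.

Conversely, suppose $S$ satisfies $(*)$, and let $Z$ be the union of the intervals in question. By Lemma~\ref{lem:axes}(i), it contains all points of $Y'$ above $S$. By (iii) and (i), the local groups below its interior points are inessential rotation groups. By (ii), $Z$ is then the full preimage of its image in $\Sigma$. This image is therefore open and closed in $\Sigma$. It is a finite union of essential components, and its set of essential nodes is $S$. This determines the torsion subgroup.

Finally, let $\cH'$ be the group of elements \eqref{eq:z}. The quotient $\cH_0/\cH'$ is free by Lemma~\ref{lem:D}, and multiplication by two embeds $\cH'/\Tors\cH_0$ in $H_0(Y)$. Hence $\cH_0/\Tors\cH_0$ is free. The rank of $D(G_v)$ is the number of isolated points of $M\eq\Gamma$ above $v$, so $\cH_0$ has the same rank as $H_0(M\eq\Gamma)$.
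\end{proof}

\section{The differential and the extension problem}\label{sec:d3}

We now prove the Main Theorem, following the cases of Section~\ref{sec:orbit}. The components of $M\eq\Gamma$ other than $Q$ have dimension at most two. So Theorem~\ref{thm:compare} shows that $\cH_3=H_3(Q)$, and that $\cH_2$ is the direct sum of $H_2(Q)$ and a free abelian group.

\subsection{When $Q$ is not a closed manifold}
In case (A), we have $\cH_3=0$, and $\cH_2$ is free. Thus $K_0^\Gamma(M)\cong\cH_0\oplus\cH_2$ and $K_1^\Gamma(M)\cong\cH_1$. Theorems~\ref{thm:compare} and~\ref{thm:H0} give the result.

In case (B), we again have $\cH_3=0$, and all groups are finitely generated. It suffices to show that every torsion element $y\in K_0^\Gamma(M)$ lies in $\cH_0$. If it does not, then its image in $\cH_2$ is the class $t\in H_2(Q)$.

Choose $v$ with $G_v$ not contained in $SO(3)$. Passing to homology relative to the complement of an orbit of small balls above $v$, we get a commutative square
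\[
\begin{array}{ccc}
K_0^\Gamma(M)&\longrightarrow&H_2(Q)\\
\downarrow&&\downarrow\\
K_0^{G_v}(D^3,S^2)&\longrightarrow&H_2(Q,Q\setminus v).
\end{array}
\]
By Lemma~\ref{lem:free}, the left arrow kills $y$. The right arrow sends $t$ to the Bockstein of the local mod~$2$ fundamental class. This is non-zero, because $H_3(Q,Q\setminus v)=H_2(S^2/G_v)=0$. The contradiction settles case (B).

\subsection{A presentation of $K_0$}
From now on $Q$ is a closed manifold, so all local groups are rotation groups, and $\cH_2=H_2(Q)$. Choose a finite non-empty set $\cV\subset Q$ which contains the nodes and meets every component of the singular set. The rest of the singular set consists of open arcs, which we call \emph{edges}. An edge $e$ has a cyclic local group, of order $n_e$.

For each $v\in\cV$, take a small round ball about $v$ and orient it. Let $S_v$ be its oriented boundary sphere. Remove the open balls from $Q$ to obtain $Q^\circ$, with preimage $M^\circ\subset M$. Choose an orientation of the normal plane along each edge. An end of $e$ at $v$ is \emph{positive} if this orientation agrees with that of $S_v$, and \emph{negative} otherwise. Put
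\[
\kappa_v=u_v-\sum_{\substack{h\text{ at }v\\ h\text{ negative}}}u_h\ \in\cH_0 .
\]

\begin{prop}\label{prop:presentation}
There is an isomorphism
\[
K_0^\Gamma(M)\cong\big(\cH_0\oplus H_2(Q^\circ)\big)\big/\big\langle\kappa_v+[S_v] : v\in\cV\big\rangle,
\]
compatible with the maps from $\cH_0$ and to $H_2(Q)$.
\end{prop}

\begin{proof}
There are no nodes in $M^\circ$, and $M^\circ\eq\Gamma$ consists of $Q^\circ$ together with $n_e-1$ arcs for each edge $e$. Theorem~\ref{thm:compare} and \eqref{eq:K0} give an exact sequence
\begin{equation}\label{eq:open}
0\longrightarrow\cH_0(M^\circ)\longrightarrow K_0^\Gamma(M^\circ)\longrightarrow H_2(Q^\circ)\longrightarrow0 .
\end{equation}
The first group has the basis $p$, $[\chi_e^j]$ with $0<j<n_e$, where $\chi_e$ is the character of the oriented normal plane of $e$.

We first split \eqref{eq:open}. The normal bundle of the preimage of $e$ in $M^\circ$ is an equivariant complex line bundle. Pull it back to a tubular neighborhood. Off the core it is trivialized by the tautological section, so it extends to an equivariant line bundle $L_e$ on $M^\circ$. Stabilizers act on $L_e$ by $\chi_e$ above $e$, and trivially above the other edges. For edges $e,e'$, and for $0<k<n_e$ and $0<j<n_{e'}$, we get
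\[
\langle p,1\rangle=\langle p,L_e^k\rangle=1,\qquad \langle[\chi_{e'}^j],1\rangle=0,\qquad
\langle[\chi_{e'}^j],L_e^k\rangle=\begin{cases}1&e'=e,\ j+k=n_e,\\0&\text{otherwise.}\end{cases}
\]
This matrix is invertible over $\Z$. So for each $y\in K_0^\Gamma(M^\circ)$, there is a unique $r(y)\in\cH_0(M^\circ)$ which has the same pairings as $y$ with $1$ and with all these $L_e^k$. The retraction $r$ gives $K_0^\Gamma(M^\circ)=\cH_0(M^\circ)\oplus H_2(Q^\circ)$.

Next we locate the Dolbeault class $\delta_v\in K_0^\Gamma(M^\circ)$ of a sphere $S^2$ above $S_v$. By Lemma~\ref{lem:sphere}, its second component is $[S_v]$. On this sphere, $L_e$ is equivariantly isomorphic to $\mathcal O(\Delta)$, where $\Delta$ is the sum of the points above $e$, each counted with the sign of its end. The invariant part of $H^*(S^2,\mathcal O(k\Delta))$ is the cohomology of the sheaf of invariant sections on $S_v\cong\mathbb{CP}^1$. At a point of $\Delta$, the order of an invariant meromorphic function is a multiple of $n_e$. For $0<k<n_e$, the invariant sections are therefore the holomorphic functions on $S_v$ which vanish at the negative ends of $e$. Riemann-Roch gives
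\[
\langle\delta_v,1\rangle=1,\qquad\langle\delta_v,L_e^k\rangle=1-\#\{\text{negative ends of $e$ at $v$}\}.
\]
The class $u_e=\sum_{0<j<n_e}[\chi_e^j]$ pairs to one with each $L_e^k$, and to zero with the other bundles in our list. Hence
\[
r(\delta_v)=p-\sum_{\substack{h\text{ at }v\\ h\text{ negative}}}u_h=\kappa_v+[1_v],
\]
where the last equality is in $\cH_0$.

Finally we put the balls back. Since $K_1^{G_v}(S^2)=0$, the Mayer-Vietoris sequence shows that $K_0^\Gamma(M)$ is the cokernel of
\[
\bigoplus_{v\in\cV}K_0^{G_v}(S^2)\longrightarrow K_0^\Gamma(M^\circ)\oplus\bigoplus_{v\in\cV}R(G_v).
\]
Decompose the source as in Lemma~\ref{lem:sphere}(ii). Dividing by the summands $\cH_0(S^2)$ leaves $\cH_0\oplus H_2(Q^\circ)$, by the Mayer-Vietoris sequence in Bredon homology. The Dolbeault classes then impose the relations $r(\delta_v)+[S_v]=[1_v]$, as claimed.
\end{proof}

Call an edge \emph{twisted} if its two ends have the same sign. This means that the chosen orientations at its ends disagree under transport along it. So the twisted edges form a mod~$2$ cocycle on the singular graph, which represents the restriction of $w_1(Q)$. We choose the normal orientations so that both ends of each twisted edge are positive. Every other edge has exactly one negative end, and thus
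\begin{equation}\label{eq:sum}
\sum_{v\in\cV}\kappa_v=\tau+w,\qquad\text{where}\quad\tau=\sum_{v\in\cV}u_v-\sum_eu_e,\quad w=\sum_{e\text{ twisted}}u_e .
\end{equation}
By \eqref{eq:2u}, we have $2\tau=0$. Also $q(\tau)$ is non-zero at every essential node. Theorem~\ref{thm:H0} therefore gives
\begin{equation}\label{eq:tau}
\tau=\tau_1+\dots+\tau_c .
\end{equation}
We will combine this with the exact sequence
\begin{equation}\label{eq:spheres}
0\longrightarrow H_3(Q)\longrightarrow\Z^{\cV}\xrightarrow{\ v\mapsto[S_v]\ }H_2(Q^\circ)\longrightarrow H_2(Q)\longrightarrow0 .
\end{equation}

\subsection{The orientable case}
Give all the balls the orientation of $Q$, so that $w=0$. By \eqref{eq:spheres}, the only relation among the spheres is $\sum_v[S_v]=0$. Proposition~\ref{prop:presentation} shows that the kernel of $\cH_0\to K_0^\Gamma(M)$ is generated by $\sum_v\kappa_v$. By \eqref{eq:sum} and \eqref{eq:tau}, we have proved:

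\begin{thm}\label{thm:d3}
If $Q$ is a closed orientable manifold, then $d^3[Q]=\tau_1+\dots+\tau_c$.
\end{thm}

In particular, $\ker d^3\cong\Z$. Since $H_2(Q)$ is free, we obtain $K_0^\Gamma(M)\cong\cH_0/\langle\tau\rangle\oplus H_2(Q)$ and $K_1^\Gamma(M)\cong\cH_1\oplus\Z$. This is case (1) of the Main Theorem.

\begin{proof}[Proof of Corollary~\ref{cor:euler}]
The group $\Gamma$ is word hyperbolic, so it satisfies the $K$-theoretic Farrell-Jones Conjecture~\cite{BLR1}. Hence induction from finite subgroups gives an isomorphism $\cH_0(\Hy^3)\cong K_0(\C\Gamma)$, see \cite{BLR2}. The simplicial chains of $\Hy^3$ form a finite projective resolution of $\C$. Its class is
\[
\sum_{\sigma\subset Q}(-1)^{\dim\sigma}[1_\sigma]=\chi(Q)\,p-\tau=\tau .
\]
By Theorem~\ref{thm:d3}, this class generates the kernel. It is non-zero exactly when there is an essential node, that is, when $\Gamma$ contains $C_2\times C_2$.
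\end{proof}

\subsection{The non-orientable case}
Now $\cH_3=0$, so $K_1^\Gamma(M)\cong\cH_1$, and $K_0^\Gamma(M)$ is an extension of $H_2(Q)$ by $\cH_0$. It remains to find its torsion subgroup.

The class $\sum_v[S_v]$ bounds $Q^\circ$ modulo two, so it equals $2f$ for some $f\in H_2(Q^\circ)$. By \eqref{eq:spheres}, the $[S_v]$ are linearly independent, so $f$ is not in their span, and $f$ maps to $t\in H_2(Q)$. Proposition~\ref{prop:presentation} and \eqref{eq:sum} give
\begin{equation}\label{eq:2f}
2f=\tau-w\qquad\text{in }K_0^\Gamma(M).
\end{equation}

By \eqref{eq:ue}, the coefficient in $w\in H_0(Y)$ of a component $Z$ of $Y^1$ is the number of edges of $Z$ which lie above twisted edges. This number is even if $Z$ is not contained in $Y'$. Indeed, $Z$ is then a circle, by Lemma~\ref{lem:axes}. A rotation of order greater than two singles out an orientation of its normal plane, namely the one for which its angle lies in $(0,\pi)$. So the loop $Z\to Q$ preserves orientation.

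Suppose that every loop in $\Sigma$ preserves orientation. We can then orient the balls so that no edge of $\Sigma$ is twisted. By the previous paragraph, $w=2y$ for some $y\in H_0(Y)$. By \eqref{eq:2f}, the element $f+y$ is a lift of $t$ with $2(f+y)=\tau$. So the torsion subgroup of $K_0^\Gamma(M)$ is generated by $f+y$ and the subgroup $\Tors\cH_0=(\Z/2)^c$, which has index two in it. By \eqref{eq:tau}, it is $\Z/2$ if $c=0$, and $\Z/4\oplus(\Z/2)^{c-1}$ if $c>0$. This is case (2).

Conversely, suppose that $t$ has a lift $f+z$ of finite order, where $z\in\cH_0$. By \eqref{eq:2f}, the element $2z-w$ has finite order. Then so does $q(z)$, and $z$ has the form \eqref{eq:z} for some set $S$. Now $2z-w$ lies in the free group $H_0(Y)$, so it vanishes. Thus
\[
w\equiv\sum_{v\in S}\ \sum_{h\text{ at }v}u_h\pmod{2H_0(Y)} .
\]
Reversing the orientations of the balls at $S$ changes $w$, modulo $2H_0(Y)$, by exactly the right-hand side. After this change, every component of $Y'$ has an even number of edges above twisted edges. By Lemma~\ref{lem:axes}, the map $Y'\to\Sigma$ identifies only endpoints, so every mod~$2$ cycle in $\Sigma$ is a sum of images of components of $Y'$. Hence $w_1(Q)$ vanishes on $\Sigma$.

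Consequently, if some loop in $\Sigma$ reverses orientation, then $t$ has no lift of finite order, and $\Tors K_0^\Gamma(M)=\Tors\cH_0=(\Z/2)^c$. This is the remaining part of case (3), and completes the proof of the Main Theorem. \qed

\section{Further examples: complex orbifold surfaces}\label{sec:further}

In this section we leave dimension three. For complex surfaces, the chain map of Section~\ref{sec:bredon} gives the torsion in $K_1$, and duality gives the torsion in $K_0$.

\begin{thm}\label{thm:surfaces}
Let $\Gamma$ act properly, smoothly, effectively and cocompactly on a connected $4$-manifold $N$, possibly with boundary, preserving an almost complex structure. Put $Q=N/\Gamma$ and $\partial Q=\partial N/\Gamma$. Then $K_i^\Gamma(N)$ is finitely generated, has the same rank as $\bigoplus_kH_{i+2k}(N\eq\Gamma)$, and
\[
\Tors K_0^\Gamma(N)\cong\Tors H_1(Q,\partial Q),\qquad\Tors K_1^\Gamma(N)\cong\Tors H_1(Q).
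\]
\end{thm}

\begin{proof}
Finite generation follows from cocompactness, and the ranks are given by the Chern character \cite{BC}, \cite{L02}. Let $B$ be either empty or $\partial N$. We claim that
\begin{equation}\label{eq:rel}
\Tors K_1^\Gamma(N,B)\cong\Tors H_1(Q,B/\Gamma).
\end{equation}

The local groups lie in $U(2)$. One which fixes a non-zero vector is cyclic, and acts by rotations on the orthogonal complex line. So the definition of $\theta_g$, Lemma~\ref{lem:psi} and the proof of Theorem~\ref{thm:compare} apply, with $S^3$ in place of $S^2$. There are no nodes on $\partial N$. We obtain $\cH_i(N,B)\cong H_i(N\eq\Gamma,B\eq\Gamma)$ for $i\geq1$.

Apart from $Q$, the components of $N\eq\Gamma$ are points and compact oriented surfaces, whose boundaries lie above $\partial Q$. Hence $\Tors\cH_1(N,B)\cong\Tors H_1(Q,B/\Gamma)$. Since $Q$ is an oriented pseudomanifold, $\cH_3(N,B)=H_3(Q,B/\Gamma)$ is torsion-free. The spectral sequence gives an exact sequence
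\[
\cH_4(N,B)\xrightarrow{\ d^3\ }\cH_1(N,B)\longrightarrow K_1^\Gamma(N,B)\longrightarrow\cH_3(N,B).
\]
The first group is zero unless $B=\partial N$, in which case it is generated by the fundamental class. That class lifts to the class of the $\mathrm{spin}^c$ Dirac operator in $K_0^\Gamma(N,\partial N)$, as one checks on a small ball where the action is free. So this $d^3$ vanishes, and \eqref{eq:rel} follows.

Put $A=C_0(N\setminus\partial N)\rtimes\Gamma$. As $\Gamma$ is discrete, $K_*^\Gamma(N,\partial N)=KK_*(A,\C)$. Poincar\'e duality for proper actions (\cite{Kas88}, \cite{EM}) identifies $K_*^\Gamma(N)$ with the $K$-theory of $C_0(T(N\setminus\partial N))\rtimes\Gamma$. By the Thom isomorphism for the complex tangent bundle, this is $K_*(A)$. The algebra $A$ is separable and of type I, so the universal coefficient theorem~\cite{RS} gives
\[
\Tors K_1^\Gamma(N,\partial N)\cong\operatorname{Ext}(K_0(A),\Z)\cong\Tors K_0^\Gamma(N).
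\]
The two cases of \eqref{eq:rel} now give the two formulas.
\end{proof}

Theorem~\ref{thm:surfaces} describes $K_*(C^*_r\Gamma)$ for all lattices in $PU(2,1)$, and for all cocompact or irreducible lattices in $PSL_2(\R)\times PSL_2(\R)$. One takes for $N$ the symmetric space, with an invariant family of disjoint open horoballs removed at the cusps. Write $\Gamma_{\rm tor}$ for the subgroup generated by the elements of finite order. By Armstrong's theorem~\cite{Arm}, we have $\pi_1(Q)=\Gamma/\Gamma_{\rm tor}$.

\begin{cor}
Let $\Gamma=PSL_2(\mathcal O_k)$, where $k$ is a real quadratic field. Then $K_0(C^*_r\Gamma)$ is torsion-free, and $K_1(C^*_r\Gamma)$ has the same torsion subgroup as $(\Gamma/\Gamma_{\rm tor})^{\rm ab}$.
\end{cor}

\begin{proof}
By Vaserstein's theorem~\cite{Vas}, the group $\Gamma$ is generated by unipotent elements. Each of them preserves a component of $\partial N$. So $H_1(\partial Q)\to H_1(Q)$ is onto, and $H_1(Q,\partial Q)$ embeds in the free abelian group $H_0(\partial Q)$.
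\end{proof}

\section{The $K$-groups from the geometry of the singular set}\label{sec:geom}

\subsection{Kleinian groups}
Let $\Gamma<PSL_2(\C)$ be discrete. A \emph{strand} is the image in $Q$ of a rotation axis, and its \emph{order} $n$ is that of the group of rotations about the axis. The strands are obtained from the singular graph by cutting it at all nodes, with two exceptions, where an axis is not reversed by the local group. At a node of type $(2,2,m)$ with $m$ odd, the two edges of order $2$ stay joined. At a node of type $(2,3,3)$, the two edges of order $3$ stay joined.

If no element of $\Gamma$ reverses the axis, the strand is a loop or a line. The stabilizer of the axis then centralizes the rotations, and $Y^1$ contains $n-1$ copies of the strand. Otherwise the strand is a compact arc or a ray, and each rotation is conjugate to its inverse. The half-turn, if $n$ is even, then contributes one copy of the strand. Each other pair $\{g,g^{-1}\}$ contributes its double, which is a circle or a line. So the number $cf(\Gamma)$ of conjugacy classes of elements of finite order, and the number $o(\Gamma)$ of circles in $Y^1$, are
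\[
cf(\Gamma)=1+\sum_{\text{loops, lines}}(n-1)+\sum_{\text{arcs, rays}}\Big\lfloor\frac n2\Big\rfloor,\qquad
o(\Gamma)=\sum_{\text{loops}}(n-1)+\sum_{\text{arcs}}\Big\lfloor\frac{n-1}2\Big\rfloor .
\]
Together with Armstrong's theorem, this gives the following.

\begin{mainthm}[\bf explicit, for Kleinian groups]
Let $\Gamma<PSL_2(\C)$ be discrete. Put $\delta=1$ if $\Gamma$ is cocompact, and $\delta=0$ otherwise. Then
\begin{align*}
K_0(C^*_r\Gamma)&\cong\Z^{cf(\Gamma)+b_2(Q)}\oplus(\Z/2)^{\max(c-\delta,\,0)},\\
K_1(C^*_r\Gamma)&\cong\Z^{o(\Gamma)+\delta}\oplus(\Gamma/\Gamma_{\rm tor})^{\rm ab}.
\end{align*}
\end{mainthm}

The same formulas hold, with the same proof, for discrete groups of orientation-preserving isometries of $\R^3$.

\subsection{Reflection groups and their rotation subgroups}
Let $W$ be the reflection group of a compact Coxeter polyhedron in $\Hy^3$. Then $Q$ is the polyhedron, and $c=0$. Each reflection lies in a vertex group, where it commutes with a second reflection. So all the surfaces in $\Hy^3\eq W$ have boundary, and this space has $H_2=H_3=0$ and free $H_1$. Thus $K_0(C^*_rW)\cong\Z^{cf(W)}$, and $K_1(C^*_rW)$ is free. This recovers the main result of \cite{LORS}.

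For the rotation subgroup $W^+$, the orbit space is $S^3$, and the singular graph is the 1-skeleton of the polyhedron. If the polyhedron is right-angled with $m$ edges, then $c=1$, and
\[
\cH_0\cong\Z^{m+1}\oplus\Z/2,\qquad K_0(C^*_rW^+)\cong\Z^{m+1},\qquad K_1(C^*_rW^+)\cong\Z .
\]
So the $K$-theory can be torsion-free when the Bredon homology is not. For the tetrahedron whose Coxeter diagram is a square with labels $5,3,3,3$, the strands are four arcs, of orders $2,2,3,5$, and $c=2$. Here $K_0(C^*_rW^+)\cong\Z^6\oplus\Z/2$ and $K_1(C^*_rW^+)\cong\Z^4$.

\subsection{An element of order four}
Consider a hyperbolic 2-orbifold whose underlying surface is a torus with one boundary circle, the circle being a mirror with a single right-angled corner. Its group is
\[
\Lambda=\langle a,b,r,s\mid r^2,\ s^2,\ (rs)^2,\ s=[a,b]\,r\,[a,b]^{-1}\rangle .
\]
Let $a,r,s$ act on $\Z$ by $-1$, and let $b$ act trivially. Then $\Gamma=\Z\rtimes\Lambda$ acts properly and cocompactly on $\Hy^2\times\R$. The element $a$ reverses orientation, while $\Z$, $b$, $r$ and $s$ preserve it. Finite subgroups of $\Lambda$ are conjugate into $\langle r,s\rangle$, so all local groups of $\Gamma$ lie in $SO(3)$. Thus $Q$ is a closed non-orientable manifold.

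The graph $\Sigma$ lies above the mirror circle, where the fibers of $Q\to\Hy^2/\Lambda$ are intervals. It consists of the endpoints of these intervals, together with the whole interval above the corner. So it is connected, and it contains a point with local group $\langle r,s\rangle\cong C_2\times C_2$. Hence $c=1$. The part of $Q$ above a collar of the mirror circle is orientable, because $\Z\rtimes\langle r,s,[a,b]\rangle$ preserves orientation. We are in case (2) of the Main Theorem, and
\[
\Tors K_0(C^*_r\Gamma)\cong\Z/4 .
\]

\end{document}
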